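\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Linear independence of Poincar\'e series]{On the linear independence of Poincar\'e series with exponentially large indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical problem of finding the linear relations among the cuspidal Poincar\'e series of weight $k$. We prove that any $r$ of them are linearly independent if their indices have at most $t$ divisors each and do not exceed $M$, where $M\geq2$ and $k\geq500r^3t^2\log M$. This holds for every level and character. Thus indices with boundedly many divisors may grow exponentially with the weight, and any $k^{1/3-\varepsilon}$ series whose indices are bounded by a fixed power of $k$ are independent for large $k$. We also show that the Hecke eigenvalues in level one at primes up to $e^{ck}$ satisfy no algebraic relation of bounded degree in boundedly many variables.
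\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{IntroSection}

In \cite{Rankin}, Rankin took up the question, which goes back to Poincar\'e, of when a Poincar\'e series vanishes identically. Let $k\geq3$ and $N\geq1$ be integers, and let $\chi$ be a Dirichlet character modulo $N$ with $\chi(-1)=(-1)^k$. For $m\in\N$ and $\tau\in\mathbb H$, the \emph{Poincar\'e series of index $m$} is
\[
P_m(\tau):=\sum_{\gamma=\left(\begin{smallmatrix}*&*\\ c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash\Gamma_0(N)}\overline{\chi(d)}\,(c\tau+d)^{-k}e^{2\pi im\gamma\tau},
\]
where $\Gamma_\infty$ is the stabilizer of $\infty$. These series span the space $S_k(N,\chi)$ of cusp forms, which we abbreviate to $S_k$ if $N=1$. By estimating Kloosterman sums and Bessel functions, Rankin obtained the following range.

\begin{theorem}[Rankin]\label{RankinTheorem}
Let $N=1$ and $\varepsilon>0$. If $k$ is even and sufficiently large, then $P_m\neq0$ for all $m\leq k^{2-\varepsilon}$.
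\end{theorem}

Lehner \cite{Lehner} and Mozzochi \cite{Mozzochi} extended this to other groups, and Carmichael and Kimmel \cite{CarmichaelKimmel} enlarged the range to a constant multiple of $k^2$. The vanishing of $P_m$ is a linear relation with a single term. Since $S_k(N,\chi)$ has finite dimension, longer relations exist in abundance, and the following is among the open problems listed in Chapter 3 of Iwaniec's book \cite{Iwaniec}.

\begin{question}\label{RelationQuestion}
Which linear relations hold among the series $P_m$?
\end{question}

For $N=1$, it is classical that the first $\dim S_k$ series form a basis. Poincar\'e series with fixed indices become orthogonal as $k\to\infty$ (see \cite{KST}), and the estimates behind Theorem \ref{RankinTheorem} extend this to indices up to about $k^2$. Relations have also been studied by Das and Ganguly \cite{DasGanguly}, and by Rhoades \cite{Rhoades}, who identified them with the principal parts of weakly holomorphic forms of weight $2-k$.

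We do not answer Question \ref{RelationQuestion} completely. Already for $k=12$ and $N=1$, a complete answer would decide Lehmer's conjecture \cite{Lehmer} that Ramanujan's tau function never vanishes. What we prove is that there are no short relations in ranges far beyond $k^2$.

Our starting point is a criterion which does not refer to the size of the indices at all. For a finite non-empty set $\cM\subset\N$, put
\[
\cR:=\left\{\frac de:\ d,e\in\N,\ de\in\cM\right\},\qquad r:=\#\cM,\qquad R:=\#\cR.
\]
Note that $\cM\subset\cR$. We say that a prime $p$ \emph{separates} $\cM$ if it divides no element of $\cM$, and if $m\not\equiv x\pmod p$ whenever $m\in\cM$ and $x\in\cR$ are distinct. We call $p$ \emph{admissible} if $p\geq5$ and the conductor of $\chi$ is not of the form $p^j$ with $j\geq1$.

\begin{theorem}\label{Criterion}
Suppose that an admissible prime $p$ separates $\cM$ and that
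\[
k\geq(R+2)(p+1).
\]
Then the series $P_m$ with $m\in\cM$ are linearly independent over $\C$.
\end{theorem}

\begin{remark*}
If $\cM$ consists of primes $\ell_1,\dots,\ell_r$ different from $p$, then $R=2r$, and $p$ separates $\cM$ exactly when the $2r$ residues $\ell_j^{\pm1}$ modulo $p$ are distinct.
\end{remark*}

A separating prime can be found among fairly small primes, and this leads to our main results.

\begin{theorem}\label{mainthm}
For every level $N$ and every character $\chi$, the series $P_m$ with $m\in\cM$ are linearly independent in each of the following cases.
\begin{enumerate}
\item Every element of $\cM$ has at most $t$ divisors and is at most $M$, where
\[
2\leq M\leq\exp\left(\frac{k}{500\,r^3t^2}\right).
\]
\item We have $\cM\subset[1,k^A]$ and $r\leq k^{\frac13-\varepsilon}$, where $A,\varepsilon>0$ are arbitrary and $k$ is sufficiently large in terms of $A$ and $\varepsilon$.
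\item We have $\cM\subset\mathcal A\cap[1,\exp(k^{2/5})]$ and $r\leq k^{1/100}$, and $k$ exceeds an absolute constant. Here $\mathcal A\subset\N$ is an explicit set of density one, which does not depend on $k$, $N$, or $\chi$.
\end{enumerate}
\end{theorem}

Linear relations among indices with boundedly many divisors correspond to algebraic relations of bounded complexity among Hecke eigenvalues. In this form we can also count the eigenforms which violate a given relation. We write $c_f(n)$ for the $n$-th Fourier coefficient of $f$.

\begin{theorem}\label{HeckeTheorem}
For all $w,\delta\in\N$ there is a constant $c>0$ with the following property. Let $k$ be even, let $\ell_1,\dots,\ell_w\leq Y$ be distinct primes with $Y\leq e^{ck}$, and let $\Phi\in\C[X_1,\dots,X_w]$ be a non-zero polynomial of degree at most $\delta$ in each variable. Then
\[
\Phi\bigl(c_f(\ell_1),\dots,c_f(\ell_w)\bigr)\neq0
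\]
for at least $c\min\bigl(\sqrt k,\,k/\log Y\bigr)$ normalized Hecke eigenforms $f\in S_k$.
\end{theorem}

\begin{remarks*}
\hspace*{3in}
\begin{enumerate}
\item The polynomial $\Phi$ may depend on $k$ and on the primes. Equidistribution results of the kind proved in \cite{CDF,Serre97}, and made effective in \cite{MurtySinha}, require the primes to be bounded by a power of $k$.
\item If $F\neq0$ is weakly holomorphic of weight $2-k$ on $\SL_2(\Z)$, then $F$ has a pole at $\infty$, and $Fg$ has constant term zero for every $g\in S_k$ by the residue theorem. By Lemma \ref{DualityLemma} below, Theorem \ref{mainthm} therefore restricts the principal part of $F$. For instance, if the pole has order at most $k^A$ and $k$ is large, then the principal part has more than $k^{1/3-\varepsilon}$ terms.
\item The use of congruences with divisor sums to prove non-vanishing goes back to Lehmer \cite{Lehmer}. The congruences needed here come from the theory of Serre \cite{SerreBourbaki} and Swinnerton-Dyer \cite{SwinnertonDyer}. The point of our argument is that about $k/p$ of them hold in the same weight, and that together they form a linear recurrence sequence modulo $p$ whose characteristic roots do not depend on $k$.
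\item The method has two limitations. It gives nothing for indices with more than $\sqrt k$ divisors. Moreover, by the pigeonhole principle there are two primes below $e^{(1+o(1))k}$ which are congruent modulo every prime $p\leq k$. Hence Theorem \ref{Criterion} cannot yield a superexponential range, even for pairs of primes.
\end{enumerate}
\end{remarks*}

Section \ref{PreliminariesSection} contains the facts that we need about Eisenstein series, Poincar\'e series, and primes, and it constructs the relevant cusp forms. In Section \ref{CriterionSection} we prove Theorem \ref{Criterion}. Section \ref{IndependenceSection} gives an explicit form of Theorem \ref{mainthm}, and Section \ref{HeckeSection} treats Theorem \ref{HeckeTheorem}.

\section{Preliminaries}\label{PreliminariesSection}

\subsection{Eisenstein series and their derivatives modulo $p$}

Let $\psi$ be the primitive character inducing $\chi$, and let $N_0$ be its conductor, so that $S_k(N_0,\psi)\subset S_k(N,\chi)$. In this subsection, $p$ is an admissible prime. We fix an extension of the $p$-adic valuation from $\Q$ to $\C$, with valuation ring $\cO$, maximal ideal $\p$, and residue field $\F$. A power series in $q:=e^{2\pi i\tau}$ is called \emph{integral} if its coefficients lie in $\cO$. Congruences between integral series are taken coefficientwise modulo $\p$.

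For $b\geq3$ with $\psi(-1)=(-1)^b$, we have the \emph{Eisenstein series}
\[
G_b:=-\frac{B_{b,\psi}}{2b}+\sum_{n\geq1}\sum_{e\mid n}\psi(e)e^{b-1}q^n\in M_b(N_0,\psi),
\]
where $B_{b,\psi}$ is a generalized Bernoulli number. If $N_0>1$, then a theorem of Carlitz \cite{Carlitz} states that $B_{b,\psi}/b$ is an algebraic integer unless $N_0$ is a power of a prime, in which case it is integral away from that prime. Since $p$ is admissible, $G_b$ is then integral. If $N_0=1$, then by the von Staudt--Clausen theorem $G_b$ is integral whenever $(p-1)\nmid b$ and $p\nmid b$.

For even $b\geq2$, let $E_b$ be the Eisenstein series of level one with constant term $1$, where $E_2$ is only quasimodular. The von Staudt--Clausen and Kummer congruences give (see \cite{SwinnertonDyer})
\begin{equation}\label{HasseCongruences}
E_{p-1}\equiv1,\qquad E_{p+1}\equiv E_2.
\end{equation}
Put $D:=q\frac{d}{dq}$. The next lemma is standard \cite{SerreBourbaki,SwinnertonDyer}. We recall the proof, since we need cuspidality at every cusp.

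\begin{lemma}\label{DerivativeLemma}
If $h\in M_\kappa(N_0,\psi)$ is integral, then $Dh$ is congruent to an integral form in $S_{\kappa+p+1}(N_0,\psi)$.
\end{lemma}

\begin{proof}
The Serre derivative $\partial h:=Dh-\frac{\kappa}{12}E_2h$ satisfies $(\partial h)|_{\kappa+2}\gamma=\partial(h|_\kappa\gamma)$ for all $\gamma\in\SL_2(\Z)$. Hence
\[
\widetilde h:=E_{p-1}\,\partial h+\frac{\kappa}{12}E_{p+1}h
\]
lies in $M_{\kappa+p+1}(N_0,\psi)$. It is integral because $p\geq5$, and $\widetilde h\equiv Dh$ by \eqref{HasseCongruences}. If $h|_\kappa\gamma$ has constant term $\alpha$, then $\widetilde h|_{\kappa+p+1}\gamma$ has constant term $-\frac{\kappa}{12}\alpha+\frac{\kappa}{12}\alpha=0$. Thus $\widetilde h$ is a cusp form.
\end{proof}

We apply this to the divisor sums
\[
s_a(n):=\sum_{de=n}\psi(e)\,d^ae^{k-1-a}\qquad(1\leq a\leq k-2).
\]

\begin{lemma}\label{CuspFormLemma}
Let $a\geq2$ and $(a+1)(p+1)\leq k$. Then there is an integral form $g_a\in S_k(N_0,\psi)$ such that $c_{g_a}(n)\equiv s_a(n)\pmod{\p}$ for all $n\in\N$.
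\end{lemma}

\begin{proof}
Let $b$ be the integer with $3\leq b\leq p+1$ and $b\equiv k-2a\pmod{p-1}$. It has the same parity as $k$, so $G_b$ is defined. Note that $s_a(n)\equiv0$ if $p\mid n$, since both $a$ and $k-1-a$ are positive.

Suppose first that $N_0>1$ or that $b\neq p-1$. Then $G_b$ is integral. Indeed, if $N_0=1$, then $b$ is even and at most $p+1$, so it is divisible neither by $p$ nor by $p-1$. Applying Lemma \ref{DerivativeLemma} $a$ times, we find that $D^aG_b$ is congruent to an integral cusp form of weight $b+a(p+1)$. This weight is at most $(a+1)(p+1)\leq k$, and it is congruent to $b+2a\equiv k$ modulo $p-1$. Multiplying by a power of $E_{p-1}$, we obtain an integral form $g_a\equiv D^aG_b$ in $S_k(N_0,\psi)$. Its $n$-th coefficient is congruent to
\[
n^a\sum_{e\mid n}\psi(e)e^{b-1}=\sum_{de=n}\psi(e)\,d^ae^{a+b-1}.
\]
This vanishes modulo $\p$ if $p\mid n$. For $p\nmid n$ it is congruent to $s_a(n)$, because $a+b-1\equiv k-1-a\pmod{p-1}$.

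It remains to treat the case $N_0=1$ and $b=p-1$, in which $k\equiv2a\pmod{p-1}$. The series $G_{p+1}$ is integral. As $a\geq2$, Lemma \ref{DerivativeLemma} shows that $D^{a-1}G_{p+1}$ is congruent to an integral cusp form of weight $a(p+1)$. This weight is again at most $k$ and congruent to $k$ modulo $p-1$, so we obtain an integral form $g_a\equiv D^{a-1}G_{p+1}$ in $S_k$. Its $n$-th coefficient is congruent to
\[
n^{a-1}\sum_{d\mid n}d^p\equiv\sum_{de=n}d^ae^{a-1}.
\]
We conclude as before, using $a-1\geq1$ and $a-1\equiv k-1-a\pmod{p-1}$.
\end{proof}

\subsection{Poincar\'e series and Hecke operators}

Petersson's formula (see Chapter 3 of \cite{Iwaniec}) states that
\[
\langle g,P_m\rangle=\frac{\Gamma(k-1)}{(4\pi m)^{k-1}}\,c_g(m)\qquad\text{for all }g\in S_k(N,\chi).
\]
As the inner product is non-degenerate, this has the following consequence.

\begin{lemma}\label{DualityLemma}
The series $P_m$ with $m\in\cM$ are linearly dependent if and only if there are $\lambda_m\in\C$, not all zero, such that $\sum_{m\in\cM}\lambda_mc_g(m)=0$ for all $g\in S_k(N,\chi)$.
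\end{lemma}

Now let $N=1$. The \emph{Hecke operators} act on $S_k$ by
\begin{equation}\label{HeckeAction}
c_{T_mg}(n)=\sum_{j\mid(m,n)}j^{k-1}c_g\left(\frac{mn}{j^2}\right),
\end{equation}
and $S_k$ has a basis of normalized eigenforms $f$, for which $T_mf=c_f(m)f$. In this case $s_a$ is multiplicative, with Euler factor $(1-\ell^aX)^{-1}(1-\ell^{k-1-a}X)^{-1}$ at a prime $\ell$. Since $\ell^a\ell^{k-1-a}=\ell^{k-1}$, it satisfies the Hecke relations of weight $k$:
\begin{equation}\label{HeckeRelation}
s_a(m)s_a(n)=\sum_{j\mid(m,n)}j^{k-1}s_a\left(\frac{mn}{j^2}\right).
\end{equation}
We also recall that $S_k$ has a basis $h_1,\dots,h_\nu$ with coefficients in $\Z$ and $h_j=q^j+O(q^{\nu+1})$. Consequently, the integral forms in $S_k$ make up a free $\cO$-module of rank $\nu$ which is stable under all $T_m$, and its reduction modulo $\p$ is identified with a subspace $\overline S_k$ of $\F[[q]]$.

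\subsection{Separating primes}

Let $\vartheta(x):=\sum_{p\leq x}\log p$. By Theorems 9 and 10 of \cite{RosserSchoenfeld}, we have
\begin{equation}\label{Chebyshev}
0.84\,x<\vartheta(x)<1.02\,x\qquad\text{for }x\geq101.
\end{equation}
We will compare this with the following bound.

\begin{lemma}\label{SeparationLemma}
If $\cM\subset[1,M]$, then the sum of $\log p$ over all primes $p$ which do not separate $\cM$ is at most $2rR\log M$.
\end{lemma}

\begin{proof}
Write each $x\in\cR$ as $x=d_x/e_x$ with $d_xe_x\in\cM$. Every prime which does not separate $\cM$ divides the positive integer
\[
\prod_{m\in\cM}\Biggl(m\prod_{x\in\cR\setminus\{m\}}|e_xm-d_x|\Biggr).
\]
This is a product of $rR$ factors, each of which is at most $M^2$.
\end{proof}

\section{Statements and proofs of the main results}\label{ProofSection}

We first prove the criterion, and then turn to its quantitative consequences.

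\subsection{A criterion modulo a single prime}\label{CriterionSection}

Theorem \ref{Criterion} rests on the following property of the divisor sums $s_a$, viewed as functions of $a$.

\begin{proposition}\label{RecurrenceProposition}
Suppose that $p$ separates $\cM$, and let $\lambda_m\in\cO$ $(m\in\cM)$ be such that at least one $\lambda_m$ is a unit. Then among any $R$ consecutive integers $a$ in $[1,k-2]$ there is one for which
\[
u(a):=\sum_{m\in\cM}\lambda_ms_a(m)
\]
is a unit of $\cO$.
\end{proposition}

We show first how this implies the criterion.

\begin{proof}[Proof of Theorem \ref{Criterion}]
Assume that the series are dependent, and take $\lambda_m$ as in Lemma \ref{DualityLemma}. After dividing by a coefficient of least valuation, we may assume that all $\lambda_m$ lie in $\cO$ and that one of them is a unit. Since $k\geq(R+2)(p+1)$, Lemma \ref{CuspFormLemma} provides forms $g_a\in S_k(N,\chi)$ for $2\leq a\leq R+1$. For each of these $R$ consecutive values of $a$, we have
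\[
u(a)\equiv\sum_{m\in\cM}\lambda_mc_{g_a}(m)=0\pmod{\p}.
\]
This contradicts Proposition \ref{RecurrenceProposition}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RecurrenceProposition}]
Put $\lambda_n:=0$ for $n\notin\cM$. Since $d^ae^{k-1-a}=e^{k-1}(d/e)^a$, grouping the terms according to $d/e$ gives
\[
u(a)=\sum_{x\in\cR}\beta_xx^a,\qquad\text{where}\quad\beta_x:=\sum_{\substack{d,e\geq1\\ d/e=x}}\lambda_{de}\,\psi(e)e^{k-1}\in\cO.
\]
All $x\in\cR$ are units of $\cO$, because $p$ divides no element of $\cM$. Let $\mu$ be the largest element of $\cM$ for which $\lambda_\mu$ is a unit. Then
\[
\beta_\mu=\sum_{e\geq1}\lambda_{\mu e^2}\,\psi(e)e^{k-1}\equiv\lambda_\mu\pmod{\p},
\]
so $\beta_\mu$ is a unit. Now consider
\[
Q(X):=\prod_{x\in\cR\setminus\{\mu\}}(X-x)=\sum_{j=0}^{R-1}Q_jX^j\in\cO[X].
\]
As $p$ separates $\cM$, the value $Q(\mu)$ is a unit. Therefore
\[
\sum_{j=0}^{R-1}Q_j\,u(a+j)=\sum_{x\in\cR}\beta_xx^aQ(x)=\beta_\mu\mu^aQ(\mu)
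\]
is a unit, and $u(a),\dots,u(a+R-1)$ cannot all lie in $\p$.
\end{proof}

\subsection{Independence of Poincar\'e series}\label{IndependenceSection}

All three parts of Theorem \ref{mainthm} follow from one explicit inequality.

\begin{theorem}\label{ExplicitTheorem}
Suppose that $\cM\subset[1,M]$ and that
\begin{equation}\label{ExplicitBound}
k\geq(R+2)(3rR\log M+102).
\end{equation}
Then the series $P_m$ with $m\in\cM$ are linearly independent, for every $N$ and $\chi$.
\end{theorem}

\begin{proof}
Put $x:=\frac{k}{R+2}-1$, so that $x\geq3rR\log M+101$. Apart from $2$ and $3$, at most one prime is not admissible. By Lemma \ref{SeparationLemma}, the primes $p\leq x$ which are not admissible or do not separate $\cM$ therefore contribute at most
\[
\log(6x)+2rR\log M<0.14\,x+0.7\,x
\]
to $\vartheta(x)$. In view of \eqref{Chebyshev}, some admissible prime $p\leq x$ separates $\cM$. For this prime we have $(R+2)(p+1)\leq k$, and Theorem \ref{Criterion} applies.
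\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(1) We have $R\leq rt$, and $102\leq148\log M$ because $M\geq2$. Hence the right-hand side of \eqref{ExplicitBound} is at most
\[
3rt\left(3r^2t+148\right)\log M\leq453\,r^3t^2\log M\leq k.
\]

(2) By the divisor bound, every $m\leq k^A$ has at most $k^\varepsilon$ divisors once $k$ is large. With $M=k^A$ and $t=k^\varepsilon$, we obtain
\[
500\,r^3t^2\log M\leq500A\,k^{1-\varepsilon}\log k\leq k
\]
for large $k$, so part (1) applies.

(3) Let $\mathcal A$ be the set of $m\in\N$ with at most $(\log m)^{0.694}$ divisors. By the theorem of Hardy and Ramanujan \cite{HardyRamanujan}, almost all $m$ have $(\log m)^{\log2+o(1)}$ divisors. Since $\log2<0.694$, the set $\mathcal A$ has density one. With $M=\exp(k^{2/5})$ and $t=(\log M)^{0.694}$, we find that
\[
500\,r^3t^2\log M\leq500\,k^{0.03}\bigl(k^{2/5}\bigr)^{2.388}=500\,k^{0.9852}\leq k
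\]
for large $k$, so part (1) applies again.
\end{proof}

\subsection{Independence of Hecke eigenvalues}\label{HeckeSection}

From now on $N=1$, so $k$ is even and every prime $p\geq5$ is admissible. Using more than $R$ of the forms $g_a$, we can count eigenforms.

\begin{proposition}\label{CountingProposition}
Suppose that $p\geq5$ separates $\cM$, and let $L\in\N$ satisfy $L\leq p-1$ and $(L+2)(p+1)\leq k$. Let $\lambda_m\in\C$ $(m\in\cM)$ be not all zero. Then $\sum_{m\in\cM}\lambda_mc_f(m)\neq0$ for at least $\frac12\lfloor L/R\rfloor$ normalized eigenforms $f\in S_k$.
\end{proposition}

\begin{proof}
As before, we may assume that all $\lambda_m$ lie in $\cO$ and that one of them is a unit. The number of eigenforms in question is the rank of $T:=\sum_m\lambda_mT_m$ on $S_k$. This is at least the rank of $T$ on $\overline S_k$.

For $2\leq a\leq L+1$, let $\overline g_a\in\overline S_k$ be the reduction of the form in Lemma \ref{CuspFormLemma}. Its first coefficient is $1$. By \eqref{HeckeAction} and \eqref{HeckeRelation}, we have $T_n\overline g_a=s_a(n)\overline g_a$ for all $n$. In particular, $T\overline g_a=u(a)\overline g_a$. By Proposition \ref{RecurrenceProposition}, this eigenvalue is non-zero in $\F$ for at least $\lfloor L/R\rfloor$ values of $a$. Distinct series among the $\overline g_a$ have distinct systems of Hecke eigenvalues, and so they are linearly independent.

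It thus suffices to show that each series $\overline g_a$ arises from at most two values of $a$. Suppose that $\overline g_a=\overline g_{a'}$. Comparing coefficients at primes and using Dirichlet's theorem, we obtain
\[
x^a+x^{k-1-a}=x^{a'}+x^{k-1-a'}\qquad\text{for all }x\in\F_p^\times.
\]
Distinct characters of $\F_p^\times$ are linearly independent and $p>2$, so $a'$ is congruent to $a$ or to $k-1-a$ modulo $p-1$. Since $L\leq p-1$, this leaves at most two possibilities for $a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HeckeTheorem}]
Let $\cM$ be the set of divisors of $(\ell_1\cdots\ell_w)^\delta$. Then
\[
r=(\delta+1)^w,\qquad R=(2\delta+1)^w,\qquad\cM\subset[1,M]\quad\text{with }M:=Y^{w\delta}.
\]
For a prime $\ell$ and a normalized eigenform $f\in S_k$, the coefficient $c_f(\ell^j)$ is a monic polynomial of degree $j$ in $c_f(\ell)$, and this polynomial depends only on $j$, $k$, and $\ell$. Products of such polynomials form a basis of the polynomials of degree at most $\delta$ in each variable. By multiplicativity, there are therefore $\lambda_m\in\C$, not all zero, with
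\[
\Phi\bigl(c_f(\ell_1),\dots,c_f(\ell_w)\bigr)=\sum_{m\in\cM}\lambda_mc_f(m)
\]
for all normalized eigenforms $f\in S_k$.

Set
\[
y:=\max\left(\sqrt k,\ 4rR\log M,\ 101\right),\qquad L:=\left\lfloor\frac{k}{3y}\right\rfloor-2.
\]
By \eqref{Chebyshev}, we have $\vartheta(2y)-\vartheta(y)>0.66\,y>2rR\log M$. Lemma \ref{SeparationLemma} then gives a prime $p\in(y,2y]$ which separates $\cM$. It satisfies
\[
(L+2)(p+1)\leq\frac{k}{3y}(2y+1)\leq k,\qquad L\leq\frac y3\leq p-1.
\]

Since $Y\geq2$, there is a constant $C$, depending only on $w$ and $\delta$, such that $y\leq C\max(\sqrt k,\log Y)$. Thus
\[
\frac ky\geq\frac1C\min\left(\sqrt k,\frac{k}{\log Y}\right).
\]
The hypothesis $2\leq Y\leq e^{ck}$ implies that $k\geq(\log2)/c$ and $k/\log Y\geq1/c$. If $c$ is small enough in terms of $w$ and $\delta$, then it follows that $k/y\geq24R$. In that case $L\geq1$, and
\[
\frac12\left\lfloor\frac LR\right\rfloor\geq\frac12\left(\frac{k}{3yR}-4\right)\geq\frac{k}{12yR}\geq\frac{1}{12CR}\min\left(\sqrt k,\frac{k}{\log Y}\right).
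\]
Requiring in addition that $c\leq1/(12CR)$, we obtain the theorem from Proposition \ref{CountingProposition}.
\end{proof}

\end{document}
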